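\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}
\numberwithin{algorithm}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\blank}{\mathsf{blank}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\rt}{\mathsf{root}}
\newcommand{\Child}{\mathsf{Child}}
\newcommand{\emphd}[1]{\textbf{\textit{#1}}}

\title{A short proof that $(1+\eps)\Delta$-edge-coloring takes linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

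\begin{document}

\begin{abstract}
Bernshteyn and Dhawan showed that a simple graph with $m$ edges and maximum degree $\Delta\geq 1/\eps$ can be properly $(1+\eps)\Delta$-edge-colored in time $O(m\log(1/\eps)/\eps^4)$, except with probability $\eps^{\Omega(m)}$. We give a short, self-contained proof of this theorem. It also lowers the running time to $O(m\log^4(2/\eps)/\eps^3)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

Throughout, $G=(V,E)$ is a finite simple graph without isolated vertices. It has $n$ vertices, $m$ edges, and maximum degree $\Delta$. We write $[q]=\{1,\dots,q\}$. A \emphd{proper $q$-edge-coloring} of $G$ gives each edge a positive integer not exceeding $q$, called its color, so that edges with a common end get different colors. By Vizing's theorem \cite{Viz}, one exists as soon as $q\geq\Delta+1$.

Our subject is the time needed to find such a coloring; Table~\ref{table} lists the most relevant bounds. For $\Delta+1$ colors, linear time is known when $\Delta$ is bounded \cite{BD23}, and time $O(m\log\Delta)$ is known in general \cite{ABBCSZ}. For $(1+\eps)\Delta$ colors, the first linear-time algorithms \cite{BCPS,Ass} needed $\Delta$ to grow with $n$. Bernshteyn and Dhawan removed this restriction.

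\begin{theo}[Bernshteyn--Dhawan \cite{BD24}]\label{theo:BD}
Let $0<\eps<1$ and $\Delta\geq1/\eps$. With probability at least $1-\eps^{\Omega(m)}$, a randomized algorithm finds a proper $(1+\eps)\Delta$-edge-coloring of $G$ in time $O(m\log(1/\eps)/\eps^4)$.\footnote{For $\eps$ close to $1$, the logarithm has to be read as $\max\{1,\log(1/\eps)\}$, since the output has size $m$.}
\end{theo}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
Colors & Time & Range of $\Delta$ & Failure probability & Source\\\hline\hline
$\Delta+1$ & $m\,\poly(\Delta)$ & all & exponentially small & \cite{BD23}\\\hline
$\Delta+1$ & $O(m\log\Delta)$ & all & polynomially small & \cite{ABBCSZ}\\\hline\hline
$(1+\eps)\Delta$ & $O(m\log(1/\eps)/\eps^2)$ & $\geq(\log n/\eps)^{\poly(1/\eps)}$ & polynomially small & \cite{BCPS}\\\hline
$(1+\eps)\Delta$ & $O(m\log(1/\eps))$ & $\gg\log n/\eps$ & (expected time) & \cite{Ass}\\\hline
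$(1+\eps)\Delta$ & $\poly(1/\eps)$ per edge & $\geq\widetilde\Theta(1/\eps^2)$ & (expected time) & \cite{GhP}\\\hline
$(1+\eps)\Delta$ & $O(m\log(1/\eps)/\eps^4)$ & $\geq1/\eps$ & $\eps^{\Omega(m)}$ & \cite{BD24}\\\hline
$(1+\eps)\Delta$ & $O(m\log^4(2/\eps)/\eps^3)$ & $\geq1/\eps$ & $(\eps/2)^m$ & here\\\hline
\end{tabular}
\medskip
\caption{Randomized edge-coloring in linear or nearly linear time.}\label{table}
\end{table}

We know of no other proof of Theorem~\ref{theo:BD} in this generality. The recent dynamic algorithm of Ghaffari and Peng \cite{GhP} uses quite different methods and also allows $\Delta$ to be independent of $n$. However, it bounds only the expected time and does not reach $\Delta=1/\eps$. The purpose of this paper is to prove Theorem~\ref{theo:BD} more simply, in the following stronger form.

\begin{theo}\label{theo:main}
Let $0<\eps<1$ and $\Delta\geq1/\eps$. There is a randomized algorithm that outputs a proper $(1+\eps)\Delta$-edge-coloring of $G$ and, for every $t\geq0$, runs in time
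\[
O\big((m+t)\log^3(2/\eps)/\eps^3\big)
\]
with probability at least $1-2^{-t}$. The implied constant is absolute.
\end{theo}

Taking $t=m\log_2(2/\eps)$ gives the last row of Table~\ref{table}. This implies Theorem~\ref{theo:BD}, because $\log^3(2/\eps)=O(1/\eps)$.

\subsection{Overview of the algorithm and its analysis}

We keep the outline of \cite{BD23,BD24}. To color a random uncolored edge, we build a Vizing chain, that is, a fan together with a two-colored path. If the path is long, we cut it at a random edge and build another chain from that edge. Such multi-step chains were developed by Duan, He, and Zhang \cite{DHZ}, Greb\'ik and Pikhurko \cite{GP}, Bernshteyn \cite{Ber}, and Christiansen \cite{Chr}. When a new step runs into an earlier one, we go back to the earlier one. This rule is due to Bernshteyn and Dhawan. So are the notion of intersection that we adapt, the observation that consecutive steps can only collide because of a fan vertex, and the count of at most $4^t$ backtracking patterns in $t$ iterations. Three changes shorten the proof.

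\subsubsection*{Colors are sampled without looking at the graph}
In \cite{BD24}, colors are drawn from the sets missing at the vertices that the chain has reached. They therefore depend on the earlier cuts, and the lengths of the fans and the cost of sampling need concentration arguments of their own. We instead give each step a palette of $k=O(\log(2/\eps)/\eps)$ independent uniform colors. Every step then has bounded cost. Moreover, we may condition on all the palettes without changing the distribution of the cuts, and after that we count as though the degree were $k$.

Random palettes come from \cite{DHZ} and were also used by Dhawan \cite{Dha}. In those papers, successive palettes are disjoint and $\Delta$ grows with $n$. Our palettes may overlap, and they are small enough to be unusable with constant probability. An unusable palette is simply one more reason to backtrack.

\subsubsection*{The search does not change the coloring}
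Every step is defined in terms of the same partial coloring, and edges are recolored only when the search is over. Thus a step depends only on its predecessor, and without backtracking the steps form a Markov chain. A path normally starts at the center of its fan, as in Misra and Gries \cite{MG}, so the chain can be traced backward without reconstructing any fans. The one exception is a device of Greb\'ik and Pikhurko \cite{GP}: a fan that runs into a color of the previous path may reuse that path's two colors.

\subsubsection*{Two estimates replace the encoding of executions}
We show that the Markov chain collides with its initial state at step $j$ with probability at most $16^{-j}$. We also show that, when $u$ edges are uncolored, it survives $j$ steps with probability at most $(m/u)16^{-j}$. A run with backtracking splits into pieces of these two kinds, and their probabilities multiply, much as in the witness-tree argument of Moser and Tardos \cite{MT}. This takes the place of the weighted entropy compression in \cite{BD24}.

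\medskip

In \S\ref{sec:prelim} we prove Vizing's recoloring lemma, and in \S\ref{sec:data} we fix the data structures. The algorithm and its correctness are the subject of \S\ref{sec:alg}. The two estimates are proved in \S\ref{sec:lineage} and combined in \S\ref{sec:back}, and \S\ref{sec:proof} finishes the proof. No earlier result on edge-coloring is assumed.

\section{Notation and Preliminaries on Fans and Paths}\label{sec:prelim}

Fix $0<\eps<1$ with $\Delta\geq1/\eps$, and set
\[
q=\lfloor(1+\eps)\Delta\rfloor,\qquad k=\left\lceil\frac{30}{\eps}\ln\frac2\eps\right\rceil,\qquad \ell=2^{12}k^3.
\]
A \emphd{partial coloring} $\phi$ is a proper coloring of a set $\dom(\phi)\subseteq E$ with colors from $[q]$. Let $M(\phi,v)$ be the set of colors \emphd{missing} at $v$, that is, used on no edge at $v$. Since $q-\Delta=\lfloor\eps\Delta\rfloor\geq\eps\Delta/2$,
\begin{equation}\label{eq:missing}
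|M(\phi,v)|\geq q-\Delta\geq\eps q/3.
\end{equation}

Let $\alpha\neq\beta$ be colors, at least one of which is missing at $v$. In the spanning subgraph formed by the edges colored $\alpha$ or $\beta$, the component of $v$ is a path that starts at $v$ and may have no edges. We call it the \emphd{$\alpha\beta$-path from $v$}. To \emphd{flip} this path is to exchange $\alpha$ and $\beta$ on its edges. A flip keeps the coloring proper. Its only effect on missing colors is to exchange the roles of $\alpha$ and $\beta$ at the ends of the path.

\begin{defn}[Fans]
Let $y_0,\dots,y_r$ be distinct neighbors of $x$, and let $F=(x;y_0,\dots,y_r)$ be the star with edges $xy_0,\dots,xy_r$. We say that $F$ is a \emphd{fan} under a partial coloring $\psi$ if $xy_0$ is uncolored and, for each $i<r$, the edge $xy_{i+1}$ has a color $\beta_i\in M(\psi,y_i)$.
\end{defn}

\begin{lemma}[Vizing]\label{lemma:vizing}
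Let $F=(x;y_0,\dots,y_r)$ be a fan under $\psi$, let $\alpha\in M(\psi,x)$ and $\beta\in M(\psi,y_r)$, and let $Q$ be a path. Suppose that one of the following holds:
\begin{enumerate}[label={\upshape(\Alph*)}]
\item $\beta\in M(\psi,x)$, and $Q$ is the single vertex $x$;
\item $\beta\notin\{\alpha,\beta_0,\dots,\beta_{r-1}\}$, and $Q$ is the $\alpha\beta$-path from $y_r$ and avoids $x$;
\item $\beta=\beta_j$ for some $j<r$, and $Q$ is the $\alpha\beta$-path from $x$.
\end{enumerate}
By flipping $Q$ and then recoloring edges of $F$, we can obtain a partial coloring with domain $\dom(\psi)\cup\{xy_0\}$.
\end{lemma}

\begin{proof}
If $x$ and $y_r$ miss a common color, we can \emph{rotate} the fan: give that color to $xy_r$, and give $\beta_i$ to $xy_i$ for each $i<r$. This settles (A). In case (B), no $\beta_i$ equals $\alpha$ or $\beta$, so $F$ is still a fan after the flip. Both $x$ and $y_r$ then miss $\alpha$, and we rotate.

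In case (C), the flip makes $\beta$ missing at $x$ and gives $xy_{j+1}$ the color $\alpha$. No $\beta_i$ with $i\neq j$ equals $\alpha$ or $\beta$. If $y_j$ is not an end of $Q$, it still misses $\beta$, and we rotate $(x;y_0,\dots,y_j)$. Otherwise $y_j$ now misses $\alpha$, so $F$ is still a fan. In that case $y_r$ is not an end of $Q$ and still misses $\beta$, so we rotate $F$.
\end{proof}

\section{Data Structures}\label{sec:data}

As in \cite{BD24}, we work on a random-access machine that draws a uniform integer from a given range in constant time. We store the color of each edge. We also keep the uncolored edges in an array, which allows uniform sampling and deletion in constant time.

Again as in \cite{BD24}, a table $A$ indexed by $V\times[q]$ locates the edge of a given color at a given vertex. Whenever an edge $vw$ receives a color $\alpha$, we write its name into $A[v,\alpha]$ and $A[w,\alpha]$. By a standard trick, the table needs no initialization: we accept the entry $A[v,\alpha]$ only if it names an edge at $v$ whose current color is $\alpha$, and otherwise $\alpha$ is missing at $v$. The setup thus takes time $O(m)$. Following a two-colored path and applying Lemma~\ref{lemma:vizing} both take constant time per edge involved.

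\section{The Multi-Step Algorithm}\label{sec:alg}

From here to the end of \S\ref{sec:back}, we fix a partial coloring $\phi$ with $u\geq1$ uncolored edges. Colors, missing colors, and two-colored paths refer to $\phi$ unless we say otherwise. The goal is to color one more edge.

\subsection{Description of the algorithm}

A \emphd{palette} is a sequence $S$ of $k$ colors, with repetitions allowed. Let $\mu_S(v)$ be the first entry of $S$ that is missing at $v$, if there is one.

We call one step of a multi-step chain a \emphd{link}. It is a pair $X=(F,P)$, consisting of a star and a path, returned by Algorithm~\ref{alg:child}. A link is \emphd{long} if $P$ has $\ell+2$ edges, and \emphd{short} otherwise. Each link is grown either from a long link or from a formal symbol $\rt$.

\begin{algorithm}[ht]\small
\caption{$\Child(X')$}\label{alg:child}
\begin{flushleft}
\textbf{Input}: $X'=\rt$, or a long link $X'=(F',P')$ with $P'=v_0v_1\dots v_{\ell+2}$.\\
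\textbf{Output}: A link, or $\fail$ if some value of $\mu_S$ requested below does not exist.
\end{flushleft}
\begin{algorithmic}[1]
\State Draw a palette $S\in[q]^k$, an index $s\in[\ell]$, and an uncolored edge $e$, uniformly and independently.
\If{$X'=\rt$}
  \State Write $e=xy_0$ in some fixed order, and let $\gamma,\delta\gets\blank$.
\Else
  \State $y_0\gets v_s$,\quad $x\gets v_{s+1}$,\quad $\delta\gets\phi(xy_0)$,\quad $\gamma\gets$ the other color of $P'$
\EndIf
\State $\alpha\gets\mu_S(x)$
\For{$r=0,1,2,\dots$}
  \State $\beta_r\gets\mu_S(y_r)$
  \State \textbf{if} $\beta_r\in M(\phi,x)\cup\{\delta\}$ \textbf{then} $\overline P\gets$ the single vertex $x$; \textbf{break} \Comment{type A}
  \State \textbf{if} $\beta_r=\gamma$ \textbf{then} $\overline P\gets$ the $\gamma\delta$-path from $y_r$; \textbf{break} \Comment{type B}
  \State \textbf{if} $\beta_r\in\{\beta_0,\dots,\beta_{r-1}\}$ \textbf{then} $\overline P\gets$ the $\alpha\beta_r$-path from $x$; \textbf{break} \Comment{type C}
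  \State $y_{r+1}\gets$ the neighbor of $x$ with $\phi(xy_{r+1})=\beta_r$
\EndFor
\State $F\gets(x;y_0,\dots,y_r)$,\quad $P\gets$ the first $\ell+2$ edges of $\overline P$ (all of $\overline P$ if it is shorter)
\State \Return $(F,P)$
\end{algorithmic}
\end{algorithm}

We call $(S,s,e)$ the \emphd{seed} of the call, $x$ its \emphd{pivot}, and $xy_0$ its \emphd{starting edge}. The distribution of the seed does not depend on $X'$. Only the part $P$ of $\overline P$ is ever computed, and its first vertex lies in $F$. We will use two more properties of the construction.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The edges $xy_1,\dots,xy_r$ have distinct colors in $S\setminus\{\gamma,\delta\}$. Hence $y_0,\dots,y_r$ are distinct and $r\leq k$, and the call takes time $O(k^2+\ell)=O(\ell)$.
\item\label{L2} If $X'\neq\rt$, then $x$ and $y_0$ are inner vertices of $P'$, so neither of them misses $\gamma$ or $\delta$. Hence $r\geq1$ in type B, and in type C neither color of $P$ is $\gamma$ or $\delta$.
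\end{enumerate}

\begin{defn}[Hitting]
For a link $X=(F,P)$ with $F=(x;y_0,\dots,y_r)$, let
\[
V(X)=V(F)\cup V(P),\qquad E(X)=\{xy_1,\dots,xy_r\}\cup E(P).
\]
We say that $X$ \emphd{hits} a link $(F',P')$ if $V(X)$ meets $V(F')$ or $E(X)$ meets $E(P')$. No link hits $\rt$.
\end{defn}

Algorithm~\ref{alg:search} maintains a stack in which no link hits a link below it.

\begin{algorithm}[ht]\small
\caption{Search}\label{alg:search}
\begin{algorithmic}[1]
\State Start with a stack containing only $\rt$.
\Repeat
  \State Let $X'$ be the top of the stack, and push $X\gets\Child(X')$.
  \If{$X=\fail$}
    \State Pop $X$.
  \ElsIf{$X$ hits a link below it}
    \State Pop everything above the lowest link that $X$ hits.
  \EndIf
\Until{the top of the stack is a short link}
\State \Return the links $X_1,\dots,X_h$ in the stack, from bottom to top
\end{algorithmic}
\end{algorithm}

For each link $(F,P)$ that stays in the stack, we mark $V(F)$ and $E(P)$ with its height. The marked sets of different links are disjoint. We erase the marks when the link is popped or the search ends. Each link is then tested, marked, and unmarked in time $O(\ell)$, so a search with $T$ iterations takes time $O(\ell T)$.

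\subsection{Proof of correctness}

\begin{lemma}\label{lemma:correct}
Given the output $X_1,\dots,X_h$ of Algorithm~\ref{alg:search}, we can turn $\phi$ into a partial coloring with one more colored edge in time $O(\ell h)$.
\end{lemma}

\begin{proof}
Let $X_i=(F_i,P_i)$ have pivot $x_i$ and starting edge $e_i$. We process the links in order. Just before $X_i$ is processed, the current partial coloring $\psi$ will satisfy:
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} $\dom(\psi)=(\dom(\phi)\cup\{e_1\})\setminus\{e_i\}$;
\item\label{I2} $\psi$ agrees with $\phi$ on every edge that lies in no $F_j$ or $P_j$ with $j<i$;
\item\label{I3} $M(\phi,v)\subseteq M(\psi,v)$ for every vertex $v$ that lies in no $F_j$ with $j<i$;
\item\label{I4} if $i>1$, then $\phi(e_i)\in M(\psi,x_i)$.
\end{enumerate}
These hold for $i=1$ and $\psi=\phi$. Suppose they hold for $i$. As $X_i$ hits no earlier link, \ref{I2} and \ref{I3} show that the edges in $E(X_i)$ have kept their colors and the vertices in $V(X_i)$ have kept their missing colors. In particular, $F_i$ is a fan under $\psi$.

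If $i=h$, let $Q=P_h=\overline P_h$. If $i<h$, uncolor $e_{i+1}$ and let $Q$ be the part of $P_i$ before this edge. This does not disturb $F_i$: both ends of $e_{i+1}$ lie outside it, because $X_{i+1}$ does not hit $X_i$. In types B and C, the path $Q$ is now an entire two-colored component, since at each of its ends the color that would continue it is missing.

We apply the case of Lemma~\ref{lemma:vizing} named by the type of $X_i$. In the notation of Algorithm~\ref{alg:child}, its hypotheses hold for the following reasons.
\begin{itemize}
\item In type A, the color $\beta_r$ is missing at $x_i$ by \ref{I3} or \ref{I4}.
\item In type B, we use $(\delta,\gamma)$ as $(\alpha,\beta)$, which is allowed by \ref{I4} and \ref{L1}. The path $Q$ starts at $y_r\neq x_i$. It cannot reach $x_i$, because both edges at $x_i$ with $\phi$-color $\gamma$ or $\delta$ belong to $P_{i-1}$, and $X_i$ does not hit $X_{i-1}$.
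\item In type C, we use $(\alpha,\beta_r)$ as $(\alpha,\beta)$.
\end{itemize}
This colors $e_i$ in time $O(\ell)$. If $i=h$, we are done by \ref{I1}.

If $i<h$, then \ref{I1} and \ref{I2} clearly hold for $i+1$. A vertex outside $F_i$ can lose a missing color only through the flip of $Q$. It is then an inner vertex of $P_i$, so it misses neither color of $P_i$ under $\phi$. This gives \ref{I3}. Finally, $x_{i+1}$ is the end of $e_{i+1}$ farther along $P_i$, so it lies in neither $Q$ nor $F_i$. The only change at $x_{i+1}$ is thus the uncoloring of $e_{i+1}$, which gives \ref{I4}.
\end{proof}

\section{Analysis without Backtracking}\label{sec:lineage}

Let $X_0$ be $\rt$ or a long link. Take an infinite sequence of independent seeds, with palettes $S_1,S_2,\dots$. Using the $j$-th seed, put $X_j=\Child(X_{j-1})$, and continue until a call returns $\fail$ or a short link. We call $X_1,X_2,\dots$ the \emphd{lineage} of $X_0$. It \emphd{returns at step $j$} if $X_j$ is a link that hits $X_0$, or if $j=1$ and $X_1=\fail$. This section proves the following.

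\begin{prop}\label{prop:lineage}
Let $j\geq1$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{return} The lineage of $X_0$ returns at step $j$ with probability at most $16^{-j}$.
\item\label{survive} If $X_0=\rt$, then $X_1,\dots,X_j$ are all long links with probability at most $(m/u)\,16^{-j}$.
\end{enumerate}
\end{prop}

We start with the chance that a palette is unusable.

\begin{lemma}\label{lemma:fail}
On any input, Algorithm~\ref{alg:child} returns $\fail$ with probability at most $1/20$.
\end{lemma}

\begin{proof}
Condition on $x$ and $y_0$, and write $S=(c_1,\dots,c_k)$. Let $z_i$ be the neighbor of $x$ along the edge colored $c_i$, if there is one. The algorithm evaluates $\mu_S$ only at vertices among $x,y_0,z_1,\dots,z_k$. Each of these depends on at most one entry of $S$, and the other $k-1$ entries are independent of that one. By \eqref{eq:missing} and the inequality $\ln(2/\eps)\leq1/\eps$, the probability of failure is at most
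\[
(k+2)(1-\eps/3)^{k-1}\leq\frac{33}{\eps^2}\cdot\frac32\cdot\Big(\frac\eps2\Big)^{10}<\frac1{20}.\qedhere
\]
\end{proof}

Write $x_j$ for the pivot of the $j$-th call, and $F_j$, $P_j$, $\overline P_j$ for the parts of $X_j$, whenever they exist. To trace a lineage backward, we record a little information about each link. The \emphd{label} of a link of type B is the color of its edge $xy_r$. The label of a link of type C is the unordered pair of colors defining its path. Links of type A are short and need no label. By \ref{L1} and \ref{L2}, the colors in a label come from the link's own palette, so a given palette allows at most $k+\binom k2\leq k^2$ labels.

\begin{lemma}\label{lemma:trace}
The labels of $X_1,\dots,X_j$ determine the two colors defining $\overline P_j$. Together with any one vertex of $\overline P_j$, they leave at most two candidates for $x_j$.
\end{lemma}

\begin{proof}
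Recall that $X_0$ is fixed. A link of type C names its two colors, and a link of type B inherits them from its predecessor, so the first claim follows by induction. The two colors and one vertex determine the component $\overline P_j$, whose first vertex is one of its two ends. In type C, this vertex is $x_j$. In type B, it is joined to $x_j$ by the edge whose color is the label.
\end{proof}

So there are few ways to take a step back, while there are $\ell$ ways to take a step forward. The next lemma turns this into a bound on probabilities. Put
\[
\theta=\frac{2k^2}{\ell}=\frac{2^{-11}}{k},\qquad
\rho=\begin{cases}\Delta/u&\text{if }X_0=\rt,\\ 1/\ell&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lemma:spread}
Condition on all the palettes. Let $\mathcal A$ be an event on which $x_j$ exists. Suppose that each choice of labels for $X_1,\dots,X_{j-1}$ leaves at most $w$ candidates for $x_j$ on $\mathcal A$. Then $\mathcal A$ has conditional probability at most $w\rho\,\theta^{j-1}$.
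\end{lemma}

\begin{proof}
The other coordinates of the seeds remain uniform and independent. We claim that, for all labels $\sigma_1,\dots,\sigma_{j-1}$ and every vertex $x$,
\[
\P\big[X_i\text{ is long with label }\sigma_i\text{ for all }i<j,\text{ and }x_j=x\big]\leq\rho\,(2/\ell)^{j-1}.
\]
For $j=1$, the pivot equals $x$ for at most $\Delta$ of the $u$ uncolored edges, or for at most one of the $\ell$ indices. For $j>1$, the event forces $x$ to lie on $P_{j-1}$, which leaves at most two candidates for $x_{j-1}$ by Lemma~\ref{lemma:trace}. Given $X_1,\dots,X_{j-1}$, the next index selects $x$ with probability at most $1/\ell$. The claim follows by induction. Now sum over the at most $k^{2(j-1)}$ choices of labels and the at most $w$ candidates for each.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lineage}]
\ref{return} If $X_0=\rt$, this follows from Lemma~\ref{lemma:fail}. Let $X_0=(F_0,P_0)$ be a long link, so that $\rho=1/\ell$. If $X_j$ hits $X_0$, then one of the following events occurs:
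\[
\mathcal V_j:\ \ V(F_j)\cup V(\overline P_j)\text{ meets }V(F_0);\qquad\qquad
\mathcal E_j:\ \ E(X_j)\text{ meets }E(P_0).
\]
Fix the palettes and the labels of $X_1,\dots,X_{j-1}$, and hence the colors of $P_{j-1}$. We count the candidates for $x_j$ on each event.

Let $v$ be one of the at most $2k$ vertices of $F_0$. If $v\in V(F_j)$, then $x_j$ equals $v$ or is joined to it by an edge with a color from $S_j$ or from $P_{j-1}$. This gives at most $k+3$ candidates. If $v\in V(\overline P_j)\setminus V(F_j)$, then $X_j$ has one of at most $k^2$ labels, and Lemma~\ref{lemma:trace} gives at most two candidates for each. Thus Lemma~\ref{lemma:spread} applies to $\mathcal V_j$ with $w=2k\cdot3k^2$.

Let $f$ be one of the $\ell+2$ edges of $P_0$. If $f\in E(F_j)$, then $x_j$ is an end of $f$. If $f\in E(P_j)$, then the label of $X_j$ is a single color or a pair containing $\phi(f)$. There are at most $2k-1$ such labels, with at most two candidates for each. Thus Lemma~\ref{lemma:spread} applies to $\mathcal E_j$ with $w=4k(\ell+2)\leq5k\ell$. We obtain
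\[
\P[\mathcal V_j]\leq6\cdot2^{-12}\,\theta^{j-1},\qquad
\P[\mathcal E_j]\leq5k\,\theta^{j-1}=10\cdot2^{-12}\,\theta^{j-2}.
\]
For $j\geq2$, the sum is at most $2^{-8}\theta^{j-2}\leq16^{-j}$.

For $j=1$, we claim that $\mathcal E_1\subseteq\mathcal V_1$. By \ref{L1} and \ref{L2}, an edge in $E(X_1)$ can have a color of $P_0$ only if $X_1$ has type B and the edge lies on $P_1$. So on $\mathcal E_1$, the paths $\overline P_1$ and $\overline P_0$ have the same two colors and share an edge, and hence they are the same component. In particular, $\overline P_1$ contains the first vertex of $P_0$, which lies in $F_0$. This proves the claim. The lineage therefore returns at step $1$ with probability at most $1/20+6\cdot2^{-12}<1/16$.

\ref{survive} If $X_1,\dots,X_j$ are long, then $x_{j+1}$ exists and lies on $P_j$. A child of $\rt$ never has type B, so the colors of $P_j$ occur in $S_1,\dots,S_j$. Let $w$ be the number of vertices incident to an edge whose color occurs in these palettes. Then $w$ depends only on the palettes, and $\E[w]\leq2m\cdot jk/q$. Applying Lemma~\ref{lemma:spread} to $x_{j+1}$ and averaging over the palettes, we bound the probability in question by
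\[
\frac{2mjk}{q}\cdot\frac\Delta u\cdot\theta^j\leq\frac mu\cdot2j\cdot2^{-11j}\leq\frac mu\,16^{-j}.\qedhere
\]
\end{proof}

\section{Analysis with Backtracking}\label{sec:back}

We now bound the number of iterations of Algorithm~\ref{alg:search} by cutting a run into lineages.

\begin{prop}\label{prop:tail}
The number $T$ of iterations of Algorithm~\ref{alg:search} satisfies $\P[T>t]\leq(m/u)\,4^{-t}$ for every integer $t\geq0$.
\end{prop}

\begin{proof}
Iteration $i$ pushes one item and then pops some number $d_i\geq0$ of items. If $T>t$, then $d_1+\dots+d_t\leq t$, so there are at most $\binom{2t}{t}\leq4^t$ possible patterns $d=(d_1,\dots,d_t)$. Fix one of them. It suffices to show that the event $\mathcal D$ that $T>t$ and the run has pattern $d$ satisfies $\P[\mathcal D]\leq(m/u)16^{-t}$.

Give $\rt$ the number $0$, and give the item pushed in iteration $i$ the number $i$. The pattern alone determines which numbers are in the stack at each moment. In particular, it determines the number $p(i)<i$ on top of which $i$ is pushed. It also determines a partition of $[t]$ into \emph{blocks}: one for each nonempty set of numbers popped in a single iteration, and one for the numbers, if any, that remain after iteration $t$. In a block $i_1<\dots<i_j$, each of $i_2,\dots,i_j$ is pushed directly on top of the one before it. We call $p(i_1)$ the \emph{base} of the block.

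Let $\omega_1,\dots,\omega_t$ be the independent seeds for the first $t$ iterations, drawn in advance. Whether or not $\mathcal D$ occurs, define $Y_0=\rt$, and let $Y_i$ be the output of $\Child(Y_{p(i)})$ with seed $\omega_i$. (We leave $Y_i$ undefined unless $Y_{p(i)}$ is $\rt$ or a long link.) On $\mathcal D$, induction shows that $Y_i$ is the item pushed in iteration $i$. Therefore $\mathcal D$ implies one condition for each block $i_1<\dots<i_j$ with base $b$:
\begin{itemize}
\item if the block is popped, then $Y_{i_1},\dots,Y_{i_j}$ begin a lineage of $Y_b$ that returns at step $j$;
\item if the block remains, then $b=0$ and $Y_{i_1},\dots,Y_{i_j}$ are all long links.
\end{itemize}

Reveal the seeds one block at a time, in increasing order of the blocks' least elements. The base of a block is $0$ or belongs to an earlier block. So when a block's turn comes, $Y_b$ is already determined, and the block's seeds are independent of everything revealed so far. By Proposition~\ref{prop:lineage}, the condition for a block of size $j$ then holds with conditional probability at most $16^{-j}$ if the block is popped, and at most $(m/u)16^{-j}$ if it remains. The sizes sum to $t$, at most one block remains, and $m/u\geq1$. Hence $\P[\mathcal D]\leq(m/u)16^{-t}$.
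\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

Start with no edges colored. Repeat the following $m$ times: run Algorithm~\ref{alg:search} with fresh seeds, and apply Lemma~\ref{lemma:correct} to its output. The result is a proper $q$-edge-coloring of $G$. Let $T_u$ be the number of iterations in the search made when $u$ edges are uncolored, and let $N=T_1+\dots+T_m$. By \S\S\ref{sec:data}--\ref{sec:alg}, the total running time is $O(m+\ell N)$.

Whatever happened in the earlier searches, Proposition~\ref{prop:tail} gives, conditionally on them,
\[
\E\big[2^{T_u}\big]=1+\sum_{i\geq0}2^i\,\P[T_u>i]\leq1+\frac{2m}u\leq\frac{3m}u.
\]
Multiplying these conditional bounds, we get
\[
\E\big[2^N\big]\leq\frac{(3m)^m}{m!}\leq(3\mathrm e)^m\leq2^{4m}.
\]
By Markov's inequality, $\P[N\geq4m+t]\leq2^{-t}$ for every $t\geq0$. Since $\ell=O(\log^3(2/\eps)/\eps^3)$, Theorem~\ref{theo:main} follows, and with it Theorem~\ref{theo:BD}.\qed

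\end{document}
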